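\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\dA}{d_D}
\newcommand{\OA}{\Omega_D}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\mk}{\mathsf MK}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\toto}{\rightrightarrows}
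\newcommand{\comp}{\rightleftharpoons}

\title[Morita invariance of shifted contact structures]{A Short Proof of the Morita Invariance of Shifted Contact Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maglio, Tortorella and Vitagliano proved that $0$ and $+1$-shifted contact structures on Lie groupoids are Morita invariant, and that they are equivalent to shifted symplectic Atiyah structures. We give a short proof of these results. The non-degeneracy of the Morita curvature is reduced to a dimension count and a linear condition on the isotropy Lie algebras. Both are unchanged by pullback along a surjective submersion, and forms descend along such a map by a partition of unity. The proof needs no representations up to homotopy, no homotopies between VB-groupoid morphisms, and no previous result on the Morita invariance of cohomology.
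\end{abstract}

\maketitle

\section{Introduction}

A differentiable stack is a Lie groupoid considered up to Morita equivalence. A geometric structure on Lie groupoids therefore makes sense on stacks once it can be carried across Morita equivalences. For Contact Geometry this was achieved by Maglio, Tortorella and Vitagliano in \cite{MTV24}, and in more detail in Maglio's thesis \cite{Mag25} (see \cite{Ber24} for a counterpart in derived algebraic geometry). They start from a $1$-form $\theta$ with values in a \emph{line bundle-groupoid} (LBG) $L\toto L_M$ over a Lie groupoid $G\toto M$. Since $\theta$ may have zeros, its kernel and curvature are replaced by a \emph{Morita kernel} and a \emph{Morita curvature}. When the latter is non-degenerate, a basic $\theta$ gives a \emph{$0$-shifted contact structure}, and a multiplicative $\theta$ gives a \emph{$+1$-shifted} one.

The main result of \cite{Mag25} has two parts. First, shifted contact structures are equivalent to \emph{shifted symplectic Atiyah structures}. Second, they are Morita invariant: a VB-Morita equivalence between two LBGs identifies their $0$-shifted contact structures, and identifies their $+1$-shifted contact structures up to gauge transformations. The complete statement is Theorem \ref{theo:main} below.

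The existing proof first shows that the Morita kernel and the Morita curvature are themselves Morita invariant. This involves representations up to homotopy, twisted duals of VB-Morita maps, and explicit homotopies that account for changes of connection and of presentation. Forms are then transported by the theorem of Drummond and Egea \cite{DE19} on the cohomology of VB-groupoid valued forms.

The aim of this paper is to prove the same theorem without those steps. We never compare two Morita kernels or two Morita curvatures. Instead we write down what non-degeneracy means at a point. Let $A$ be the Lie algebroid of $G$, with anchor $\rho$, let $\nabla$ be a connection on $L_M$, and put $\eta=s^*\nabla-t^*\nabla\in\Omega^1(G)$. A multiplicative $\theta$ turns out to be non-degenerate exactly when $\dim G=2\dim M+1$ and, at every $x\in M$, the system
\begin{equation}\label{eq:four}
\rho(a)=0,\qquad \eta(a)=0,\qquad \theta(a)=0,\qquad d^{t^*\nabla}\theta\,(a,T_xM)=0
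\end{equation}
has no non-zero solution $a\in A_x$. The contact condition and the symplectic Atiyah condition are two ways of grouping these four equations. The system is visibly unchanged by pullback along a surjective submersion, and every Morita map reduces to two such pullbacks. The $0$-shifted case works in the same way. Apart from standard constructions, the only result that we import is the fiberwise description of VB-Morita maps by del Hoyo and Ortiz (Theorem \ref{theo:dHO}).

The ingredients have precedents. A dimension count together with a kernel condition is the original form of non-degeneracy for $+1$-shifted symplectic groupoids \cite{BCWZ04,Xu04} (see \cite{dHO20} for its relation with VB-Morita maps), and it also appears for precontact groupoids \cite{V18,ST21}. Our treatment of gauge transformations and pullbacks follows the pattern of \cite[Propositions 4.6 and 4.8]{Xu04}, and \cite{Mag25} already remarks that surjective submersions would shorten one step of the $0$-shifted proof. Lemma \ref{lem:span} is the usual weak pullback construction \cite{MM03}, combined with a standard identity for multiplicative forms (see, e.g., \cite{May23}). Averaging over local sections is also a known device: see \cite[Remark 2.6]{BCLX22}, the recent explicit transfers in \cite{Bra26}, and \cite{Ye26}, where the average in Lemma \ref{lem:descent} is applied to multivector fields. Finally, the comparison of cones in Proposition \ref{prop:zero} and the identities \eqref{eq:koszul}, \eqref{eq:anchor} and \eqref{eq:defect} come from \cite{MTV24,Mag25}, and are rederived here. Our contribution is to show that these elementary tools suffice for the whole theorem.

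The paper has three further sections. Section \ref{sec:lbg} contains the facts on VB-groupoids and the descent of forms. In Section \ref{sec:atiyah} we obtain the pointwise criteria for shifted symplectic Atiyah structures. In Section \ref{sec:contact} we show that shifted contact structures obey the same criteria, and we deduce the main theorem. Manifolds are Hausdorff, second countable and of constant dimension, and we regard $M$ as a submanifold of $G$ through the units.

\section{VB-groupoids and VB-Morita equivalence}\label{sec:lbg}

In this section we fix the terminology, give a non-degeneracy test for multiplicative pairings, and show how line bundle-valued forms move along VB-Morita maps.

\subsection{VB-groupoids and line bundle-groupoids}

A Lie groupoid morphism $f\colon (H\toto N)\to(G\toto M)$ is a \emph{Morita map} if it is fully faithful, i.e.\ it identifies $H$ with $N\times_M G\times_M N$, and essentially surjective, i.e.\ $t\circ\pr_1\colon G\mathbin{{}_s\times_f}N\to M$ is a surjective submersion.

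Let $V\toto V_M$ be a VB-groupoid (VBG) over $G$, with core $C=\ker s|_M$. Its \emph{fiber} over $x\in M$ is the two-term complex $t\colon C_x\to V_{M,x}$. A VBG morphism is a \emph{VB-Morita map} if it is a Morita map of the total groupoids. Two VBGs are \emph{VB-Morita equivalent} if both receive a VB-Morita map from a third VBG.

\begin{theo}[{\cite[Theorem 3.5]{dHO20}}]\label{theo:dHO}
A VBG morphism covering $f$ is a VB-Morita map if and only if $f$ is a Morita map and the induced cochain maps between the fibers are all quasi-isomorphisms.
\end{theo}

An \emph{LB morphism} is a morphism of line bundles that is invertible on each fiber. We often denote it and its base map by the same letter. LB morphisms pull back connections and line bundle-valued forms.

An \emph{LBG} is a VBG $L\toto L_M$ in which both $L$ and $L_M$ are line bundles. Its core is zero, the structure maps of its nerve are LB morphisms, and $L$ is the action groupoid of the representation $g.\lambda=t(s_g^{-1}\lambda)$ of $G$ on $L_M$. By Theorem \ref{theo:dHO}, a VB-Morita map between LBGs is the same as a groupoid morphism which is an LB morphism and covers a Morita map. For composable $g,g'\in G$ we always identify the lines $L_g$, $L_{g'}$, $L_{gg'}$ with $L^{(2)}_{(g,g')}$, through $\pr_1$, $\pr_2$ and the multiplication $m$.

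Consider the complex
\[
\Omega^\bullet(M,L_M)\xrightarrow{\ \partial=s^*-t^*\ }\Omega^\bullet(G,L)\xrightarrow{\ \partial=\pr_2^*-m^*+\pr_1^*\ }\Omega^\bullet(G^{(2)},L^{(2)}).
\]
Cocycles on $M$ are called \emph{basic}, and cocycles on $G$ \emph{multiplicative}. We write $H^0(L)$ for the space of basic $1$-forms, and $H^1(L)$ for the space of multiplicative $1$-forms modulo $\partial\Omega^1(M,L_M)$. If $\theta$ is multiplicative and $\phi,\psi$ are LB morphisms into $L$ with $s\circ\phi=t\circ\psi$, then pulling back $\partial\theta=0$ along $(\phi,\psi)$ gives
\begin{equation}\label{eq:product}
(\phi\cdot\psi)^*\theta=\phi^*\theta+\psi^*\theta .
\end{equation}

The \emph{twisted dual} of a VBG $V$ is the VBG $V^\dag=\Hom(V,L)\toto C^\dag=\Hom(C,L_M)$ (see \cite[Section 11.2]{Mac05} and \cite[Section 2.1.2]{Mag25}). Two elements $\xi\in V^\dag_g$ and $\xi'\in V^\dag_{g'}$ are composable exactly when $\xi(v)+\xi'(v')$ depends only on the product $vv'$, and this sum is then $(\xi\xi')(vv')$. Restriction to the units identifies the core of $V^\dag$ with $V_M^\dag=\Hom(V_M,L_M)$, and the fibers of $V^\dag$ are the transposes $t^\dag\colon V_{M,x}^\dag\to C_x^\dag$.

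\begin{lemma}\label{lem:test}
Let $B\colon\wedge^2V\to L$ be a vector bundle map over $G$ which is multiplicative, i.e.\ $B(vv',ww')=B(v,w)+B(v',w')$. Then $B^\flat\colon V\to V^\dag$, $v\mapsto B(v,-)$, is a VBG morphism. It is a VB-Morita map if and only if $\rank C=\rank V_M$ and the space
\[
\N_x(B):=\{c\in C_x : t(c)=0,\ B(c,V_{M,x})=0\}
\]
vanishes for all $x\in M$.
\end{lemma}

\begin{proof}
Multiplicativity says that $B^\flat$ preserves composability and products, so $B^\flat$ is a VBG morphism. The cone of the induced map between the fibers over $x$ is
\[
0\longrightarrow C_x\xrightarrow{\ j\ }V_{M,x}\oplus V_{M,x}^\dag\xrightarrow{\ k\ }C_x^\dag\longrightarrow0,
\]
where $j(c)=(-t(c),B(c,-))$ and $k(v,\varphi)(c)=B(v,c)+\varphi(t(c))$. The kernel of $j$ and the annihilator of the image of $k$ are both equal to $\N_x(B)$. So the cone is exact at its two ends if and only if $\N_x(B)=0$. In that case the middle cohomology has dimension $2(\rank V_M-\rank C)$. Now apply Theorem \ref{theo:dHO}.
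\end{proof}

\subsection{VB-Morita maps between LBGs}

We first check that equivalences between LBGs can be realized through LBGs.

\begin{lemma}\label{lem:lbg}
Let $F_i\colon V\to L_i$, $i=1,2$, be VB-Morita maps from a VBG $V\toto V_N$ to two LBGs, covering $f_i\colon H\to G_i$. Then there are an LBG $L'$ over $H$ and VB-Morita maps $L'\to L_i$ covering $f_i$.
\end{lemma}

\begin{proof}
Let $C$ be the core of $V$. By Theorem \ref{theo:dHO}, each $F_i$ maps the fibers of $V_N$ onto lines, with kernel $t(C)$. So $F_i$ induces an LB morphism on $L'_N:=V_N/t(C)$, and pulls back the representation of $G_i$ to a representation of $H$ on $L'_N$. For $v\in V_h$ we have $F_i(tv)=f_i(h).F_i(sv)$, so in both representations $h$ sends $[sv]$ to $[tv]$. Since $s$ is onto on each fiber, the two representations agree. Take $L'=H\ltimes L'_N$.
\end{proof}

Let $L$ be an LBG, and let $p\colon L_P\to L_M$ be an LB morphism covering a surjective submersion $P\to M$. The pullback groupoid
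\[
p^!L=\{(z',\ell,z)\in L_P\times L\times L_P : p(z')=t(\ell),\ p(z)=s(\ell)\}\toto L_P
\]
is an LBG over $p^!G=P\times_MG\times_MP$. We also write $p$ for the map $p^!L\to L$, $(z',\ell,z)\mapsto\ell$. An LBG morphism of this form, up to isomorphism, will be called a \emph{projection}.

\begin{lemma}\label{lem:span}
For every VB-Morita map $F\colon L'\to L$ between LBGs there are projections $p\colon L''\to L$ and $q\colon L''\to L'$ such that $q^*F^*=p^*$ on $H^0(L)$ and on $H^1(L)$.
\end{lemma}

\begin{proof}
Let $F$ cover $f\colon(H\toto N)\to(G\toto M)$. Consider the line bundle $L_P=L\mathbin{{}_s\times_F}L'_N$ over $P=G\mathbin{{}_s\times_f}N$, and the LB morphisms
\[
\tau(\ell,\lambda)=\ell,\qquad p(\ell,\lambda)=t(\ell),\qquad q(\ell,\lambda)=\lambda .
\]
Then $p$ covers a surjective submersion because $f$ is essentially surjective, and $q$ does so because $s$ is a surjective submersion. Put $L''=q^!L'$, and extend $p$ to the arrows $k\in L''$ by the equation
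\begin{equation}\label{eq:nat}
p(k)\cdot\tau(sk)=\tau(tk)\cdot F(qk).
\end{equation}
As $F$ is fully faithful, $k\mapsto(tk,pk,sk)$ is an isomorphism $L''\to p^!L$. Hence $p$ is a projection.

If $\theta$ is basic, then $p^*\theta=\tau^*t^*\theta=\tau^*s^*\theta=q^*F^*\theta$. If $\theta$ is multiplicative, then \eqref{eq:product} and \eqref{eq:nat} give $q^*F^*\theta-p^*\theta=\partial(\tau^*\theta)$.
\end{proof}

\begin{lemma}\label{lem:descent}
A projection $p\colon p^!L\to L$ induces isomorphisms on $H^0$ and on $H^1$.
\end{lemma}

\begin{proof}
Choose local sections of $P\to M$ over an open cover $\{U_i\}$ of $M$, and a locally finite partition of unity $\{\chi_i\}$ subordinate to the cover. The sections lift to LB morphisms $e_i\colon L_M|_{U_i}\to L_P$ with $p\circ e_i=\id$. On the obvious open sets, define LB morphisms into $p^!L$ by
\[
e_{ij}(\ell)=\big(e_i(t\ell),\ell,e_j(s\ell)\big),\qquad \tau_i(z)=\big(e_i(pz),1_{pz},z\big).
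\]
For $\beta\in\Omega^1(P,L_P)$ and $\theta\in\Omega^1(p^!G,p^!L)$ set
\[
S\beta=\sum_i\chi_i\,e_i^*\beta,\qquad S\theta=\sum_{i,j}(t^*\chi_i)(s^*\chi_j)\,e_{ij}^*\theta .
\]
Clearly $Sp^*=\id$. Also $S\partial\beta=\partial S\beta$, because $e_{ij}^*\partial\beta=s^*e_j^*\beta-t^*e_i^*\beta$. If $\theta$ is multiplicative, then $e_{ik}(\ell\ell')=e_{ij}(\ell)e_{jk}(\ell')$ and \eqref{eq:product} give
\[
m^*e_{ik}^*\theta=\pr_1^*e_{ij}^*\theta+\pr_2^*e_{jk}^*\theta .
\]
Multiplying by $\chi_i(tg)\chi_j(sg)\chi_k(sg')$ at $(g,g')$ and summing, we see that $S\theta$ is multiplicative. Thus $S$ induces a left inverse of $p^*$ on $H^0$ and on $H^1$.

It is also a right inverse. If $\beta$ is basic, then $p^*e_i^*\beta=\tau_i^*t^*\beta=\tau_i^*s^*\beta=\beta$, so $p^*S\beta=\beta$. If $\theta$ is multiplicative, we apply \eqref{eq:product} to the identity $e_{ij}(pk)\cdot\tau_j(sk)=\tau_i(tk)\cdot k$, for $k\in p^!L$, and get
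\[
p^*e_{ij}^*\theta+s^*\tau_j^*\theta=t^*\tau_i^*\theta+\theta .
\]
Multiplying by $p^*\big((t^*\chi_i)(s^*\chi_j)\big)$ and summing gives $\theta-p^*S\theta=\partial\big(\sum_i(p^*\chi_i)\,\tau_i^*\theta\big)$.
\end{proof}

\section{Shifted symplectic Atiyah structures}\label{sec:atiyah}

In this section we recall the calculus of Atiyah forms, following \cite{V18}. We then turn the non-degeneracy of shifted Atiyah $2$-forms into conditions on the isotropy Lie algebras.

\subsection{Atiyah forms}

Let $E\to M$ be a line bundle and let $DE$ be its Atiyah algebroid. The kernel of the symbol $\sigma\colon DE\to TM$ is spanned by the identity derivation $\I$, and $J^1E=\Hom(DE,E)$. \emph{Atiyah forms} $\omega\in\OA^\bullet(E)$ are $E$-valued forms on $DE$, with the Lie algebroid differential $\dA$. Cartan's formula gives $\dA\iota_\I+\iota_\I\dA=\id$, so every Atiyah form can be written uniquely as
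\[
\omega=\dA\sigma^*\omega_0+\sigma^*\omega_1,\qquad \omega_0,\omega_1\in\Omega^\bullet(M,E).
\]
We write $\omega\comp(\omega_0,\omega_1)$. Then $\dA\omega\comp(\omega_1,0)$. If $\omega$ is a $2$-form and $\nabla$ is a connection on $E$, the Koszul formula for $\dA$ gives
\begin{equation}\label{eq:koszul}
\omega(\nabla_v+r\I,\nabla_w+r'\I)=(d^\nabla\omega_0+\omega_1)(v,w)+r\,\omega_0(w)-r'\omega_0(v).
\end{equation}
An LB morphism $\phi$ into $E$ induces a map $D\phi$ which fixes $\I$ and sends $(\phi^*\nabla)_v$ to $\nabla_{d\phi(v)}$. The resulting pullback of Atiyah forms acts separately on the two components.

Now let $L$ be an LBG. Then $\partial$ is defined on Atiyah forms and acts on the components, and $DL\toto DL_M$ is a VBG with $(DL)^{(2)}=D(L^{(2)})$ \cite{ETV19}. Fix a connection $\nabla$ on $L_M$, and put
\[
\eta=s^*\nabla-t^*\nabla\in\Omega^1(G).
\]
The core of $DL$ consists of the derivations $\delta_a=(s^*\nabla)_a=(t^*\nabla)_a+\eta(a)\I$ with $a\in A$, and the symbol identifies it with $A$. The fibers of $DL$ are therefore given by
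\begin{equation}\label{eq:anchor}
\D\colon A\to DL_M,\qquad \D(a)=Dt(\delta_a)=\nabla_{\rho(a)}+\eta(a)\I .
\end{equation}
We will use the subspace of the isotropy Lie algebra at $x$ and the integer defined by
\[
\mathfrak k_x:=\ker\D_x=\{a\in A_x:\rho(a)=0,\ \eta(a)=0\},\qquad n(G):=2\dim M+1-\dim G .
\]
Notice that $n(G)=\rank DL_M-\rank A$.

\subsection{Non-degeneracy}

If $\omega\in\OA^2(L_M)$ is basic, then $\omega(\D a,\delta)=t^*\omega(\delta_a,\delta)=s^*\omega(\delta_a,\delta)=0$ for all $a\in A_x$ and $\delta\in D_xL_M$. So $\omega^\flat$ is a cochain map from the fiber of $DL$ to its twisted dual, with cone
\begin{equation}\label{eq:cone}
0\longrightarrow A_x\xrightarrow{\ -\D\ }D_xL_M\xrightarrow{\ \omega^\flat\ }J^1_xL_M\xrightarrow{\ \D^\dag\ }A_x^\dag\longrightarrow0 .
\end{equation}

\begin{definition}[\cite{MTV24,Mag25}]
A \emph{$0$-shifted symplectic Atiyah structure} on $L$ is a basic, $\dA$-closed $\omega\in\OA^2(L_M)$ such that \eqref{eq:cone} is exact for all $x$. A \emph{$+1$-shifted symplectic Atiyah structure} is a pair $(\omega,\Omega)\in\OA^2(L)\oplus\OA^3(L_M)$ such that
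\begin{equation}\label{eq:closed}
\partial\omega=0,\qquad \dA\omega=\partial\Omega,\qquad \dA\Omega=0,
\end{equation}
and $\omega^\flat\colon DL\to J^1L$ is a VB-Morita map. Its \emph{gauge transformations} are the pairs $(\omega+\partial\alpha,\Omega+\dA\alpha)$ with $\alpha\in\OA^2(L_M)$.
\end{definition}

In components, the basic closed Atiyah $2$-forms are exactly the forms $\omega\comp(\theta,0)$ with $\theta$ basic. Likewise, the solutions of \eqref{eq:closed} are exactly the pairs
\begin{equation}\label{eq:dictionary}
\omega\comp(\theta,\partial\kappa),\qquad\Omega\comp(\kappa,0),
\end{equation}
with $\theta\in\Omega^1(G,L)$ multiplicative and $\kappa\in\Omega^2(M,L_M)$ arbitrary. For multiplicative $\theta$, let $\N_x(\theta)\subseteq\mathfrak k_x$ be the space of solutions of \eqref{eq:four}.

\begin{prop}\label{prop:criterion}
Let $L$ be an LBG over $G\toto M$.
\begin{itemize}
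\item[(a)] For basic $\theta$, the form $\omega\comp(\theta,0)$ is a $0$-shifted symplectic Atiyah structure if and only if $\mathfrak k_x=0$ and $\rank\omega_x=n(G)$ for all $x\in M$.
\item[(b)] The pair \eqref{eq:dictionary} is a $+1$-shifted symplectic Atiyah structure if and only if $n(G)=0$ and $\N_x(\theta)=0$ for all $x\in M$.
\item[(c)] The space $\N_x(\theta)$ is independent of $\nabla$, and depends only on the class of $\theta$ in $H^1(L)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Up to signs, \eqref{eq:cone} is its own twisted transpose. So it is exact if and only if it is exact at the first two places. This means that $\D_x$ is injective and $\dim\ker\omega_x=\rank A$.

(b) We apply Lemma \ref{lem:test} to the pairing $\omega$ on $DL$. The rank condition is $n(G)=0$. If $a\in\mathfrak k_x$, then $\delta_a=(t^*\nabla)_a$, and $\iota_a\partial\kappa=0$ because $ds(a)=dt(a)=0$. Formula \eqref{eq:koszul} for the connection $t^*\nabla$ then gives
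\[
\omega(\delta_a,\nabla_w+r\I)=d^{t^*\nabla}\theta(a,w)-r\,\theta(a),\qquad w\in T_xM,\ r\in\R .
\]
Hence the symbol identifies $\N_x(\omega)$ with $\N_x(\theta)$.

(c) The space $\N_x(\omega)$ does not involve $\nabla$. Adding $\partial\beta$ to $\theta$ adds $s^*\alpha-t^*\alpha$ to $\omega$, where $\alpha\comp(\beta,0)$. For $a\in\mathfrak k_x$ this term is annihilated by $\delta_a$, since $Ds(\delta_a)=Dt(\delta_a)=0$.
\end{proof}

\section{Shifted contact structures}\label{sec:contact}

In this final section we recall the definitions of shifted contact structures from \cite[Chapter 5]{Mag25}, match them with the criteria of Proposition \ref{prop:criterion}, and prove the main theorem. We keep the notation $L$, $\nabla$, $\eta$, and write $T^\dag M=\Hom(TM,L_M)$.

\subsection{$0$-shifted contact structures}

Let $\theta\in\Omega^1(M,L_M)$ be basic. Its \emph{Morita kernel} at $x$ is the top row of the following diagram, and its \emph{Morita curvature} at $x$ consists of the vertical arrows:
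\begin{equation}\label{eq:mc0}
\begin{tikzcd}
0\arrow[r]&A_x\arrow[r,"\rho"]\arrow[d,"-\eta"']&T_xM\arrow[r,"\theta"]\arrow[d,"d^\nabla\theta"']&L_{M,x}\arrow[r]\arrow[d,"\eta^\dag"]&0\\
0\arrow[r]&\R\arrow[r,"\theta^\dag"']&T_x^\dag M\arrow[r,"\rho^\dag"']&A_x^\dag\arrow[r]&0 .
\end{tikzcd}
\end{equation}
In \cite{Mag25} the left arrow is written $-F_\nabla$, where $F_\nabla(a)\I=\D(a)-\nabla_{\rho(a)}$. By \eqref{eq:anchor}, $F_\nabla=\eta|_A$.

\begin{definition}
A \emph{$0$-shifted contact structure} on $L$ is a basic $1$-form whose Morita curvature is a quasi-isomorphism at every point.
\end{definition}

\begin{prop}\label{prop:zero}
A basic $1$-form $\theta$ is a $0$-shifted contact structure if and only if $\omega\comp(\theta,0)$ is a $0$-shifted symplectic Atiyah structure.
\end{prop}

\begin{proof}
Use $\nabla$ to write $DL_M=TM\oplus\R$ and $J^1L_M=T^\dag M\oplus L_M$. By \eqref{eq:koszul} and \eqref{eq:anchor}, the three maps in \eqref{eq:cone} become
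\[
a\mapsto(-\rho(a),-\eta(a)),\qquad (v,r)\mapsto(\iota_vd^\nabla\theta+r\theta,-\theta(v)),\qquad(\varphi,\lambda)\mapsto\rho^\dag\varphi+\eta^\dag\lambda .
\]
The vanishing of their compositions says that \eqref{eq:mc0} is a cochain map, and the formulas show that \eqref{eq:cone} is its cone.
\end{proof}

\subsection{$+1$-shifted contact structures}

Let $\theta\in\Omega^1(G,L)$ be multiplicative. Its \emph{Morita kernel} is the VBG $\mk_\theta=TG\oplus L\toto TM\oplus L_M$ with
\[
s(v,\lambda)=(ds\,v,s\lambda),\qquad t(v,\lambda)=\big(dt\,v,t(\lambda+\theta(v))\big),\qquad(v,\lambda)(v',\lambda')=(vv',\lambda').
\]
It is the action groupoid of $TG$ acting on $TM\oplus L_M$, where $v\in T_gG$ acts by $\lambda\mapsto g.\lambda+t(\theta(v))$. The action axiom is the multiplicativity of $\theta$. The fiber of $\mk_\theta$ over $x$ is $(\rho,\theta)\colon A_x\to T_xM\oplus L_{M,x}$.

For $\kappa\in\Omega^2(M,L_M)$, put $b=d^{t^*\nabla}\theta+\partial\kappa$. The \emph{Morita curvature} of $(\theta,\kappa)$ is the flat map $B^\flat\colon\mk_\theta\to\mk_\theta^\dag$ of the pairing
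\[
B\big((v,\lambda),(w,\mu)\big)=b(v,w)+\eta(w)\lambda-\eta(v)\mu .
\]

\begin{definition}
A \emph{$+1$-shifted contact structure} on $L$ is a pair $(\theta,\kappa)$, with $\theta$ multiplicative, whose Morita curvature is a VB-Morita map. Its \emph{gauge transformations} are the pairs $(\theta+\partial\beta,\kappa+\gamma)$ with $\beta\in\Omega^1(M,L_M)$ and $\gamma\in\Omega^2(M,L_M)$.

Two LBGs with $+1$-shifted contact (resp.\ symplectic Atiyah) structures are \emph{contact} (resp.\ \emph{symplectic Atiyah}) \emph{Morita equivalent} if both receive VB-Morita maps from an LBG on which the two pullback structures differ by a gauge transformation.
\end{definition}

\begin{prop}\label{prop:one}
The Morita curvature is a VBG morphism. It is a VB-Morita map if and only if $n(G)=0$ and $\N_x(\theta)=0$ for all $x\in M$.
\end{prop}

\begin{proof}
We first check that $B$ is multiplicative. On $G^{(2)}$ we have
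\[
m^*t^*\nabla=\pr_1^*t^*\nabla=\pr_2^*t^*\nabla-\pr_1^*\eta,\qquad m^*s^*\nabla=\pr_2^*s^*\nabla .
\]
It follows that $m^*\eta=\pr_1^*\eta+\pr_2^*\eta$. Differentiating $m^*\theta=\pr_1^*\theta+\pr_2^*\theta$ with the connection $m^*t^*\nabla$, and using $\partial^2\kappa=0$, we also get
\begin{equation}\label{eq:defect}
b(vv',ww')=b(v,w)+b(v',w')+\eta(w)\theta(v')-\eta(v)\theta(w').
\end{equation}
Composability in $\mk_\theta$ requires $\lambda=\lambda'+\theta(v')$ and $\mu=\mu'+\theta(w')$. So adding $\eta(ww')\lambda'-\eta(vv')\mu'$ to both sides of \eqref{eq:defect} gives
\[
B\big((vv',\lambda'),(ww',\mu')\big)=B\big((v,\lambda),(w,\mu)\big)+B\big((v',\lambda'),(w',\mu')\big).
\]

We can now apply Lemma \ref{lem:test}. The rank condition is again $n(G)=0$. A core element $a\in A_x$ has zero target when $\rho(a)=0$ and $\theta(a)=0$. In that case $\iota_a\partial\kappa=0$, and
\[
B\big((a,0),(w,\mu)\big)=d^{t^*\nabla}\theta(a,w)-\eta(a)\mu,\qquad w\in T_xM,\ \mu\in L_{M,x}.
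\]
This supplies the other two equations of \eqref{eq:four}. Hence $\N_x(B)=\N_x(\theta)$.
\end{proof}

\subsection{Morita invariance}

By Propositions \ref{prop:criterion}, \ref{prop:zero} and \ref{prop:one}, neither definition depends on $\nabla$. Moreover, whether $(\theta,\kappa)$ is a $+1$-shifted contact structure depends only on $[\theta]\in H^1(L)$. So we have subsets
\[
\mathcal C^0(L)\subseteq H^0(L),\qquad\mathcal C^1(L)\subseteq H^1(L),
\]
where $\mathcal C^0(L)$ is the set of $0$-shifted contact structures, and $\mathcal C^1(L)$ is identified with the set of gauge classes of $+1$-shifted contact structures.

\begin{lemma}\label{lem:projection}
Let $p\colon p^!L\to L$ be a projection, and let $k\in\{0,1\}$. A class $[\theta]\in H^k(L)$ belongs to $\mathcal C^k(L)$ if and only if $[p^*\theta]$ belongs to $\mathcal C^k(p^!L)$.
\end{lemma}

\begin{proof}
We use the connection $p^*\nabla$ on $L_P$, and check the conditions of Proposition \ref{prop:criterion}. First, $\dim p^!G=\dim G+2(\dim P-\dim M)$, so $n(p^!G)=n(G)$.

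Next, let $z\in P$ and $x=p(z)$. The isotropy Lie algebra of $p^!G$ at $z$ consists of the vectors $(0,a,0)$, with $a$ in the isotropy Lie algebra of $G$ at $x$. The forms $\eta$ and, for $k=1$, $\theta$ and $d^{t^*\nabla}\theta$ pull back to their counterparts on $p^!G$, and $dp\colon T_zP\to T_xM$ is onto. Hence $dp$ identifies $\mathfrak k_z$ with $\mathfrak k_x$ and, for $k=1$, it identifies $\N_z(p^*\theta)$ with $\N_x(\theta)$. For $k=0$, the map $Dp\colon D_zL_P\to D_xL_M$ is onto, so $(p^*\omega)_z$ and $\omega_x$ have the same rank.

Thus the conditions hold at $z$ if and only if they hold at $x$. Since $P\to M$ is surjective, the claim follows.
\end{proof}

The next statement collects the theorems of \cite[Sections 5.2.3 and 5.3.4]{Mag25}.

\begin{theo}[Maglio--Tortorella--Vitagliano]\label{theo:main}
Let $L$ be an LBG, and let $F\colon L'\to L$ be a VB-Morita map between LBGs.
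\begin{itemize}
\item[(i)] The map $\theta\mapsto\omega\comp(\theta,0)$ is a bijection from $0$-shifted contact structures to $0$-shifted symplectic Atiyah structures on $L$. Formula \eqref{eq:dictionary} is a bijection from $+1$-shifted contact structures to $+1$-shifted symplectic Atiyah structures, under which gauge transformations and Morita equivalences correspond.
\item[(ii)] The pullback $F^*$ is a bijection from $0$-shifted contact structures on $L$ to those on $L'$.
\item[(iii)] For multiplicative $\theta$ and any $\kappa$, the pair $(\theta,\kappa)$ is a $+1$-shifted contact structure if and only if $(F^*\theta,F^*\kappa)$ is one. Moreover, $F^*$ is a bijection on gauge classes of $+1$-shifted contact structures.
\item[(iv)] Let $L_1$ and $L_2$ be VB-Morita equivalent LBGs, and let $(\theta_1,\kappa_1)$ be a $+1$-shifted contact structure on $L_1$. Then $L_2$ carries a $+1$-shifted contact structure $(\theta_2,\kappa_2)$ which is contact Morita equivalent to it. More precisely, there are VB-Morita maps $F_i\colon L_0\to L_i$ from an LBG $L_0$. For any such maps there is a $+1$-shifted contact structure $(\theta_2,\kappa_2)$, unique up to gauge transformations, such that $F_2^*(\theta_2,\kappa_2)$ is a gauge transformation of $F_1^*(\theta_1,\kappa_1)$.
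\end{itemize}
\end{theo}

\begin{proof}
(i) The first bijection is Proposition \ref{prop:zero}. The second follows by comparing Proposition \ref{prop:one} with Proposition \ref{prop:criterion}(b). The gauge transformation by $(\beta,\gamma)$ corresponds to the one by $\alpha\comp(\beta,\gamma)$. Pullbacks act on components, so the two notions of Morita equivalence correspond as well.

(ii) and (iii). Take $p$ and $q$ as in Lemma \ref{lem:span}, and let $k\in\{0,1\}$. By Lemmas \ref{lem:descent} and \ref{lem:projection}, both $p^*$ and $q^*$ are isomorphisms on $H^k$ which map $\mathcal C^k$ onto $\mathcal C^k$. Hence the same is true of $F^*=(q^*)^{-1}p^*$.

(iv) The maps $F_i$ exist by Lemma \ref{lem:lbg}. The requirement on $(\theta_2,\kappa_2)$ is that $F_2^*[\theta_2]=F_1^*[\theta_1]$ in $\mathcal C^1(L_0)$. By (iii), this equation has exactly one solution $[\theta_2]\in\mathcal C^1(L_2)$.
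\end{proof}

\begin{rem}
The proof is constructive. The inverse of $F^*$ is induced by $S\circ q^*$, where $S$ is the average of Lemma \ref{lem:descent} for the projection $p$.
\end{rem}

We conclude with an example showing that the uniqueness in (iv) has to refer to fixed maps $F_1,F_2$, as it does in the proof given in \cite{Mag25}.

\begin{example}
Let $G=\R$, with coordinate $\varepsilon$, regarded as a groupoid over a point, and let $L$ be the LBG of the trivial representation. Then $n(G)=0$, and by Proposition \ref{prop:one} the pair $(c\,d\varepsilon,0)$ is a $+1$-shifted contact structure for every $c\neq0$. Since the base is a point, all gauge transformations are trivial. However, fiberwise multiplication by $c$ is an automorphism of $L$ which pulls $c\,d\varepsilon$ back to $d\varepsilon$. So these structures are all contact Morita equivalent, and no two of them are gauge equivalent.
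\end{example}

\end{document}
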